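\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand\Z{\mathbb{Z}}
\newcommand\FF{\mathbb{F}}

\begin{document}

\title{The Orders of Nonassociative Moufang Loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that there is a nonassociative Moufang loop of odd order $n$ if and only if $n$ is divisible by $81$, by the fifth power of a prime, or by $pq^3$ for primes $p,q$ with $q\equiv 1 \pmod p$. This completes the determination of the orders of nonassociative Moufang loops.
\end{abstract}

\maketitle

\section{Introduction}

Moufang loops are related to groups in the way alternative algebras are related to associative ones. For many integers $n$, every Moufang loop of order $n$ is in fact a group. Our aim is to find all such integers.

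The question goes back to Chein \cite{Ch} and is surveyed by Chein and Rajah \cite{CR}, who settled the even case: a nonassociative Moufang loop of order $2m$ exists if and only if a nonabelian group of order $m$ exists. In odd order there are nonassociative examples of order $3^4$ \cite{Bol}, of order $q^5$ for every prime $q\geq 5$ \cite{Wr}, and of order $pq^3$ for primes with $q\equiv 1\pmod p$ \cite{Ra}. Direct products with cyclic groups give all multiples of these orders.

Associativity has been proved for one type of factorization at a time. The known types include $p^3$ and $pq$ \cite{Ch}, $p^4$ with $p\geq 5$ \cite{Le}, and odd products of three primes \cite{Pu}. Leong and Rajah \cite{LR} treated the odd orders $p^am$ in which $m$ is cube-free with all its prime factors larger than $p$, and $a\leq 3$, or $a=4$ and $p\geq 5$. Rajah \cite{Ra} settled the odd orders $pq^3$, and later work by Rajah and his coauthors covers further types, such as $pq^4$ \cite{CheeR}. To our knowledge, the general odd case has remained open.

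We show that the three known families account for all odd orders.

\begin{thm}\label{Main}
Let $n$ be an odd positive integer. A nonassociative Moufang loop of order $n$ exists if and only if $n$ is divisible by one of the following:
\begin{enumerate}
\item $3^4$;
\item $q^5$, for a prime $q$;
\item $pq^3$, for primes $p,q$ with $q\equiv 1 \pmod p$.
\end{enumerate}
\end{thm}

The method has a parallel in the work of Chapman and Vishne \cite{CV}, who proved that the alternative Clifford algebra of a nondegenerate ternary form is an octonion ring over a polynomial ring. They work out how the three generators move past their associator, and find that the structure is governed by a single alternating expression in the generators. They then construct the expected octonion ring independently and compare the two algebras.

We adapt the first of these steps to loops; it applies because a smallest nonassociative example has three generators. In Section~\ref{sec:det} we extract an alternating function, a determinant of Fox derivatives, from an octonion ring over a ring of Laurent polynomials. In Section~\ref{sec:three} we prove that this determinant computes every associator in a three-generated Moufang loop which is associative modulo its nucleus (Theorem~\ref{Main+}). By a theorem of Cs\"org\H{o} \cite{Cs}, the smallest examples of odd order satisfy this hypothesis. They are described in Section~\ref{sec:crit}, where we also obtain (Corollary~\ref{twoprimes}):

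\begin{cor}
A Moufang loop of odd order is a group if all its subloops of order $p^aq^b$ are groups, for all primes $p$ and $q$.
\end{cor}

Theorem~\ref{Main} is proved in Section~\ref{sec:orders}.

\section{Background}\label{sec:back}

We fix notation and collect the known results that will be used.

\subsection{Moufang loops}

The \textbf{associator} of elements $x,y,z$ of a loop $Q$ is defined by
$$(xy)z=(x(yz))\,(x,y,z).$$
The \textbf{nucleus} $N(Q)$ is the subgroup of elements that associate, in every position, with all pairs of elements. A loop is \textbf{Moufang} if it satisfies
\begin{equation}\label{M1}
(xy)(zx)=(x(yz))x.
\end{equation}
The following facts can be found in \cite[Chapter~VII]{Br}. A Moufang loop has two-sided inverses with $x^{-1}(xy)=y$, and satisfies
\begin{align}
(y(xy))z&=y(x(yz)),\label{M2}\\
((zx)y)x&=z((xy)x).\label{M3}
\end{align}
Its nucleus is a normal subloop. By \textbf{Moufang's theorem}, three elements with $(x,y,z)=1$ generate a group; in particular, so do any two elements.

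We need two deeper results.

\begin{thm}\label{cited}
Let $Q$ be a Moufang loop of finite odd order.
\begin{enumerate}
\item \textup{(Glauberman \cite{Gl})} The order of every subloop divides $|Q|$. For every set $\varpi$ of primes there is a subloop whose order is the $\varpi$-part of $|Q|$.
\item \textup{(Cs\"org\H{o} \cite{Cs})} If $Q\neq 1$ then $N(Q)\neq 1$.
\end{enumerate}
\end{thm}

\subsection{Associators in the nucleus}

Let $\Gamma$ be a group and $M$ a right $\Gamma$-module, with action $m\mapsto m^g$. A \textbf{cocycle} will mean a normalized $3$-cocycle, that is, a map $\alpha\colon\Gamma^3\to M$ which vanishes when one of its arguments is $1$ and satisfies
\begin{equation}\label{C1}
\alpha(xy,z,w)+\alpha(x,y,zw)=\alpha(x,y,z)^w+\alpha(x,yz,w)+\alpha(y,z,w).
\end{equation}
We call it a \textbf{Moufang cocycle} if in addition
\begin{equation}\label{C2}
\alpha(xy,z,x)=\alpha(x,y,z)^x.
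\end{equation}
Moufang cocycles form an additive group. They can be pulled back along group homomorphisms and pushed forward along module homomorphisms.

Let $Q$ be a loop and $K\subseteq N(Q)$ a normal subloop. For $n\in K$ and $x\in Q$, define $n^x\in K$ by $nx=xn^x$. Since $K$ lies in the nucleus, $n\mapsto n^x$ is an automorphism of $K$ and $n^{xy}=(n^x)^y$. A subgroup of $K$ which is stable under these automorphisms is normal in $Q$. If $Q/K$ is a group, the center $Z(K)$ is a right $Q/K$-module, which we write additively.

The first part of the next proposition is well known; see \cite{EM,KKP}.

\begin{prop}\label{cocycle}
Suppose that $\Gamma=Q/K$ is a group. The associator $(x,y,z)$ lies in $Z(K)$ and depends only on the classes of $x,y,z$ in $\Gamma$, and the resulting map $\alpha\colon\Gamma^3\to Z(K)$ is a cocycle. The loop $Q$ is Moufang if and only if $\alpha$ is a Moufang cocycle.
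\end{prop}

\begin{proof}
All associators lie in $K$. For $n\in K$, moving $n$ across parentheses gives
\begin{align*}
(nx,y,z)&=(x,y,z), & (xn,y,z)&=(x,ny,z),\\
(x,yn,z)&=(x,y,nz), & (x,y,zn)&=n^{-1}(x,y,z)n.
\end{align*}
As $xK=Kx$ for every $x$, the first three equations show that the associator depends only on the classes of its arguments. The fourth then shows that it commutes with $n$. The two ways of passing from $((xy)z)w$ to $x(y(zw))$ give \eqref{C1}. Finally,
$$((xy)(zx))\,(xy,z,x)=((xy)z)x=((x(yz))x)\,(x,y,z)^x,$$
so \eqref{M1} is equivalent to \eqref{C2}.
\end{proof}

\begin{rem}\label{factor}
Let $f\colon\Gamma^2\to M$ satisfy $f(1,g)=f(g,1)=0$. The rule
$$(g,m)(h,n)=(gh,\ m^h+n+f(g,h))$$
defines a loop $\Gamma\times_fM$. The subgroup $M$ is normal and lies in the nucleus, the induced action of $\Gamma$ on it is the given one, and the associator is
$$\partial f(g,h,k)=f(g,h)^k+f(gh,k)-f(h,k)-f(g,hk).$$
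Every loop as in Proposition~\ref{cocycle} with $K$ abelian has this form, as one sees by choosing coset representatives.
\end{rem}

\subsection{Fox derivatives}

Throughout, $F$ is the free group on $X_1,X_2,X_3$, and
$$R=\Z[s_1^{\pm1},s_2^{\pm1},s_3^{\pm1}].$$
Let $\chi\colon F\to R^\times$ send $X_i$ to $s_i$. We regard $R$ as a right $F$-module through $\chi$. There is a unique map $d=(d_1,d_2,d_3)\colon F\to R^3$ such that $d(X_i)=e_i$, the $i$th standard basis vector, and
$$d(gh)=d(g)+\chi(g)d(h).$$
Its components are the abelianized Fox derivatives \cite{Fox}. They satisfy
\begin{equation}\label{fund}
\chi(g)-1=\sum_{i=1}^3(s_i-1)\,d_i(g),
\end{equation}
because both sides obey the product rule above and agree on the generators.

\section{The determinant cocycle}\label{sec:det}

Let $S$ be a commutative ring. The split octonion ring over $S$ consists of Zorn's vector matrices, with scalars on the diagonal, vectors from $S^3$ off the diagonal, and the product
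$$\begin{pmatrix}a&\mathbf u\\ \mathbf v&b\end{pmatrix}
\begin{pmatrix}a'&\mathbf u'\\ \mathbf v'&b'\end{pmatrix}=
\begin{pmatrix}aa'+\mathbf u\cdot\mathbf v'&a\mathbf u'+b'\mathbf u-\mathbf v\times\mathbf v'\\
a'\mathbf v+b\mathbf v'+\mathbf u\times\mathbf u'&bb'+\mathbf v\cdot\mathbf u'\end{pmatrix}.$$
This ring is alternative, so its invertible elements form a Moufang loop. For $s\in S^\times$, $u=(u_1,u_2)\in S^2$ and $v\in S$, put
$$[s,u,v]=\begin{pmatrix}s&(u_1,u_2,0)\\ (0,0,v)&1\end{pmatrix}.$$
Writing $u\wedge u'=u_1u_2'-u_2u_1'$, we have
\begin{equation}\label{prod}
[s,u,v]\,[s',u',v']=[ss',\ u+su',\ s'v+v'+u\wedge u'].
\end{equation}
The inverse of $[s,u,v]$ is $[s^{-1},-s^{-1}u,-s^{-1}v]$, so these elements form a Moufang loop $B(S)$. Subloops of this kind were studied by Grishkov and Zavarnitsine \cite{GZ}, in connection with Rajah's examples.

\begin{prop}\label{model}
The associator of $[s,u,v]$, $[s',u',v']$ and $[s'',u'',v'']$ is $[1,0,\Delta]$, where
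$$\Delta=\det\begin{pmatrix}s-1&s'-1&s''-1\\ u_1&u_1'&u_1''\\ u_2&u_2'&u_2''\end{pmatrix}.$$
\end{prop}

\begin{proof}
By \eqref{prod}, the two bracketings of the product have the same first two coordinates, and their third coordinates differ by
$$s''\,u\wedge u'+(u+su')\wedge u''-u'\wedge u''-u\wedge(u'+s'u'')=\Delta.$$
Right multiplication by $[1,0,\Delta]$ adds $\Delta$ to the third coordinate.
\end{proof}

For $g,h,k\in F$, let
$$J(g,h,k)=\det\big(d(g),d(h),d(k)\big)\in R.$$
This alternating function plays the part of the alternative discriminant of \cite{CV}.

\begin{prop}\label{Jcocycle}
$J$ is a Moufang cocycle, and $J(X_1,X_2,X_3)=1$.
\end{prop}

\begin{proof}
By Proposition~\ref{model} and \eqref{prod}, the elements $[1,0,w]$ form a normal subgroup $K\cong R$ of $B(R)$ which lies in the nucleus. The element $[s,u,v]$ acts on $K$ as multiplication by $s$. The quotient is the group of pairs $(s,u)$ with product $(ss',u+su')$. By Proposition~\ref{cocycle}, $\Delta$ is a Moufang cocycle on this group.

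Pull $\Delta$ back along the homomorphism $g\mapsto(\chi(g),(d_2(g),d_3(g)))$. By \eqref{fund} the result is $(s_1-1)J$. Since $s_1-1$ is not a zero divisor, $J$ is itself a Moufang cocycle. The value at the generators is the determinant of the identity matrix.
\end{proof}

The next proposition allows us to compare other loops with this model.

\begin{prop}\label{unique}
Let $\beta$ be a Moufang cocycle on $F$, with values in any module $M$. If $\beta(X_1,X_2,X_3)=0$ then $\beta=0$.
\end{prop}

\begin{proof}
Since $F$ is free, $H^3(F,M)=0$. Hence $\beta=\partial f$ for some $f$ as in Remark~\ref{factor}. The loop $F\times_fM$ is Moufang by Proposition~\ref{cocycle}. The three elements $(X_i,0)$ associate, so by Moufang's theorem they generate a group. This group projects onto $F$, and associators depend only on the projections of their arguments. Therefore $\beta=0$.
\end{proof}

\section{Moufang loops on three generators}\label{sec:three}

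In this section $Q$ is a Moufang loop with nucleus $N$, and we assume that $\Gamma=Q/N$ is a group. Let $\alpha\colon\Gamma^3\to Z(N)$ be the associator cocycle.

We first determine how three elements act on their associator. The formulas are close to identities of Bruck \cite[Chapter~VII, Section~5]{Br}, and are the counterpart of the relation $z\circ a=\operatorname{tr}(a)z$ satisfied by the associator $z$ in \cite{CV}.

\begin{prop}\label{moves}
The map $\alpha$ changes sign under every transposition of its arguments, and
\begin{equation}\label{nielsen}
\alpha(xy,y,z)=\alpha(x,y,z),\qquad \alpha(yx,y,z)=\alpha(x,y,z)^y.
\end{equation}
\end{prop}

\begin{proof}
For $x\in Q$ let $L_x(z)=xz$. Then $L_x^{-1}=L_{x^{-1}}$, and $L_yL_xL_y=L_{yxy}$ by \eqref{M2}. Hence
$$L_xL_yL_{yx}^{-1}L_yL_x=L_xL_{yx^{-1}}L_x=L_{xy}.$$
Thus $L_{xy}^{-1}L_xL_y$ and $L_{yx}^{-1}L_yL_x$ are inverse to each other. The first map sends $z$ to $z\,(x,y,z)^{-1}$, and the second sends $z$ to $z\,(y,x,z)^{-1}$. Since associators are constant on cosets of $N$, we get
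\begin{equation}\label{skew}
\alpha(y,x,z)=-\alpha(x,y,z).
\end{equation}

Next, reassociate the left-hand sides of \eqref{M2} and \eqref{M3} into their right-hand sides. This gives
$$\alpha(y,xy,z)+\alpha(x,y,z)=0,\qquad \alpha(z,xy,x)+\alpha(z,x,y)^x=0.$$
In view of \eqref{skew}, the first equation is the first formula in \eqref{nielsen}. The second becomes $\alpha(xy,z,x)=\alpha(z,x,y)^x$, and comparison with \eqref{C2} yields $\alpha(x,y,z)=\alpha(z,x,y)$. Together with \eqref{skew}, this proves skew-symmetry in all three arguments. Now \eqref{C2} can be written as $\alpha(xy,x,z)=\alpha(y,x,z)^x$, which is the second formula in \eqref{nielsen}.
\end{proof}

By skew-symmetry, \eqref{nielsen} applies to any two of the arguments. Multiplying one argument on the right by another does not change $\alpha$, while multiplying it on the left by another argument $y$ applies $y$ to the value. The same rules hold with $y^{-1}$ as the multiplier.

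\begin{prop}\label{commute}
Let $x,y,z\in\Gamma$ and $c=\alpha(x,y,z)$. Then $x,y,z$ act as commuting operators on the $\langle x,y,z\rangle$-submodule generated by $c$.
\end{prop}

\begin{proof}
Let $M(y,z)$ be the additive group generated by the elements $\alpha(g,y,z)$, for $g\in\Gamma$. By \eqref{nielsen} it is stable under $y^{\pm1}$ and $z^{\pm1}$, and
$$\alpha(g,y,z)^{zy}=\alpha(yzg,y,z)=\alpha(yzg,yz,z)=\alpha(g,yz,z)^{yz}=\alpha(g,y,z)^{yz}.$$
So $y$ and $z$ commute on $M(y,z)$.

Apply \eqref{C1} to $(x,x^i,y,z)$, where $i\in\Z$. The terms of the form $\alpha(x,x^i,g)$ vanish because any two elements of $Q$ generate a group. We are left with
$$\alpha(x^{i+1},y,z)-\alpha(x^i,y,z)=\alpha(x,x^iy,z)=c^{x^i}.$$
Hence $c^{x^i}\in M(y,z)$. By skew-symmetry, all this remains true after permuting $x,y,z$.

Consider the element $c^{x^iy^jz^k}$. The last two factors of the exponent can be interchanged because $c^{x^i}\in M(y,z)$, and the first two because $c\in M(x,y)$. The same holds for every ordering of the factors, so the element does not depend on the ordering. It follows that the additive span of these elements is stable under $x^{\pm1},y^{\pm1},z^{\pm1}$, which act by shifting $i$, $j$ and $k$ respectively. These shifts commute.
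\end{proof}

Assume now that $Q$ is generated by $x_1,x_2,x_3$. Let $\pi\colon F\to\Gamma$ send $X_i$ to the class of $x_i$, let $c=(x_1,x_2,x_3)$, and let $A\subseteq Z(N)$ be the $\Gamma$-submodule generated by $c$. By Proposition~\ref{commute}, $A=cR$ is a cyclic $R$-module, on which $s_i$ acts as $x_i$.

\begin{thm}\label{Main+}
Let $Q$ be a three-generated Moufang loop which is a group modulo its nucleus. With the notation above, for all $g,h,k\in F$,
$$\alpha(\pi g,\pi h,\pi k)=c\cdot J(g,h,k).$$
\end{thm}

\begin{proof}
The map $R\to Z(N)$ given by $r\mapsto cr$ is a homomorphism of $F$-modules. By Propositions~\ref{cocycle} and~\ref{Jcocycle}, both sides are therefore Moufang cocycles on $F$ with values in $Z(N)$. They agree at $(X_1,X_2,X_3)$, so they are equal by Proposition~\ref{unique}.
\end{proof}

In particular $Q/A$ is a group. Let $I\subseteq R$ be the annihilator of $c$ and put $S=R/I$, so that $A\cong S$. Let $\Gamma_S$ be the image of the homomorphism
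$$F\longrightarrow S^3\rtimes S^\times,\qquad g\longmapsto(d(g),\chi(g))\bmod I,$$
where $(v,s)(v',s')=(v+sv',ss')$.

\begin{cor}\label{affine}
There is an isomorphism $Q/N\cong\Gamma_S$ under which $\alpha$ becomes the determinant of the three $S^3$-components. In particular, $Q/N$ is metabelian.
\end{cor}

\begin{proof}
By skew-symmetry and the definition of the nucleus, $\pi g=1$ if and only if $\alpha(\pi g,\pi h,\pi k)=0$ for all $h,k$. By Theorem~\ref{Main+}, this means that $J(g,h,k)\in I$ for all $h,k$. Taking $h$ and $k$ among the generators, we see that this is equivalent to $d(g)\equiv0\pmod I$. The last condition implies $\chi(g)\equiv1\pmod I$ by \eqref{fund}. Thus $F\to\Gamma$ and $F\to\Gamma_S$ have the same kernel.
\end{proof}

\section{Critical loops}\label{sec:crit}

Call a finite nonassociative Moufang loop \textbf{critical} if all its proper subloops and all its proper quotients are groups. For such a loop the ring $S$ turns out to be a field.

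\begin{thm}\label{critical}
Let $Q$ be a critical loop whose nucleus $N$ is nontrivial. Then one of the following holds.
\begin{enumerate}
\item $Q/N\cong(\Z/q)^3$ for a prime $q$. Either $q^5$ divides $|Q|$, or $|Q|=q^4$ and $q\leq3$.
\item $Q/N\cong E^2\rtimes\langle\zeta\rangle$, where $E=\FF_q(\zeta)$ for a prime $q$ and a root of unity $\zeta$ of prime order $p\neq q$, which acts on $E^2$ as a scalar. The order of $Q$ is divisible by $p|E|^3$.
\end{enumerate}
\end{thm}

\begin{proof}
The proper quotient $Q/N$ is a group, and $Q$ is generated by any three elements that do not associate. So Section~\ref{sec:three} applies, with $c\neq0$. A nonzero submodule of $A$ is a normal subloop of $Q$, and the quotient by it is a group, so the submodule contains $c$. Hence $A$ is a simple $R$-module, and $S$ is a finite field $E$. Let $q$ be its characteristic, and let $\zeta_i\in E^\times$ be the image of $s_i$. The $\zeta_i$ have finite order, so they generate $E$ as a ring.

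Suppose first that $\zeta_1=\zeta_2=\zeta_3=1$. Then $E=\FF_q$, the group $Q$ induces on $A$ is trivial, and $Q/N\cong\FF_q^3$ by Corollary~\ref{affine}. If $q^2$ divides $|N|$, then $q^5$ divides $|Q|$. Otherwise $A$ is a central Sylow subgroup of the group $N$, so $N=A\times K$ where $K$ has order prime to $q$. Being characteristic in $N$, the subgroup $K$ is normal in $Q$. As $c\notin K$, the loop $Q/K$ is not a group, and therefore $K=1$. Thus $|Q|=q^4$.

In this case Remark~\ref{factor} shows that the determinant on $\FF_q^3$ equals $\partial f$ for some $f$. For an abelian group acting trivially,
$$\sum_{\sigma\in S_3}\operatorname{sgn}(\sigma)\,\partial f(g_{\sigma1},g_{\sigma2},g_{\sigma3})=0.$$
Indeed, the terms $f(gh,k)$ cancel in pairs, so do the terms $f(g,hk)$, and the terms $f(g,h)$ cancel against the terms $f(h,k)$. Evaluating at a basis gives $6=0$ in $\FF_q$, so $q\leq3$.

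Suppose now that some $\zeta_i\neq1$, say $\zeta_1\neq1$. Let $C=\langle\zeta_1,\zeta_2,\zeta_3\rangle\subseteq E^\times$, and let $W\subseteq E^3$ be the kernel of the projection $\Gamma_E\to C$. By \eqref{fund}, every $(v,s)\in\Gamma_E$ satisfies
\begin{equation}\label{plane}
\ell(v)=s-1,\qquad\text{where }\ \ell(v)=\sum_i(\zeta_i-1)v_i.
\end{equation}
So $W$ lies in the plane $\ker\ell$. Conjugation in $\Gamma_E$ shows that $W$ is stable under multiplication by $C$. Since $C$ generates $E$ as a ring, $W$ is an $E$-subspace. It contains the images of the commutators $X_1X_jX_1^{-1}X_j^{-1}$, namely
$$(1-\zeta_j)e_1+(\zeta_1-1)e_j\qquad(j=2,3),$$
and these are linearly independent. Hence $W=\ker\ell\cong E^2$.

Choose $t=(v,\zeta)\in\Gamma_E$ with $\zeta$ of prime order $p$. By \eqref{plane} we have $v\notin W$, so $v$ and a basis $w,w'$ of $W$ have nonzero determinant. By Corollary~\ref{affine}, lifts of $t,w,w'$ to $Q$ do not associate, and hence generate $Q$. It follows that $C=\langle\zeta\rangle$ and $E=\FF_q(\zeta)$. Moreover $t^p=1$, because $1+\zeta+\dots+\zeta^{p-1}=0$, so $\Gamma_E=W\rtimes\langle t\rangle$. Finally, $|Q/N|=p|E|^2$, and $|N|$ is divisible by $|A|=|E|$.
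\end{proof}

By Theorem~\ref{cited}(2), this description applies to every critical loop of odd order.

\begin{cor}\label{twoprimes}
Let $Q$ be a nonassociative Moufang loop of odd order whose proper subloops are all groups. Then $|Q|$ has at most two prime divisors.
\end{cor}

\begin{proof}
Let $Q_1$ be a nonassociative quotient of $Q$ of least order. It is critical, so by Theorem~\ref{critical} the set $\varpi$ of primes dividing the order of $\Gamma=Q_1/N(Q_1)$ has at most two elements. Let $K$ be the kernel of $Q\to\Gamma$. By Theorem~\ref{cited}(1) there is a subloop $P$ with $|P|=|Q|_\varpi=|K|_\varpi|\Gamma|$, and $|P\cap K|$ divides $|K|_\varpi$. Hence $P$ maps onto $\Gamma$. Associators in $Q_1$ depend only on classes in $\Gamma$, so the image of $P$ in $Q_1$ is nonassociative. Therefore $P=Q$.
\end{proof}

\section{The possible orders}\label{sec:orders}

\subsection{The three families}\label{ss:examples}

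The examples are known, but they take only a few lines in our notation.

If $p$ divides $q-1$, the elements $[s,u,v]\in B(\FF_q)$ with $s^p=1$ form a Moufang loop of order $pq^3$. It is nonassociative by Proposition~\ref{model}.

For the other two families, note that a trilinear alternating form satisfies \eqref{C2} when the action is trivial. For $g,h\in\FF_q^3$ put $\omega(g,h)=g_2h_3-g_3h_2$ and $f_0(g,h)=(g_1-h_1)\omega(g,h)$. Expanding,
$$\partial f_0(g,h,k)=\det(g,h,k)+3h_1\omega(g,k).$$
For $q=3$, the loop $\FF_3^3\times_{f_0}\FF_3$ is thus a nonassociative Moufang loop of order $3^4$. For any odd prime $q$, let $\Gamma$ be the group $\FF_q^3\times\FF_q$ with product $(g,t)(h,t')=(g+h,\,t+t'+\omega(g,h))$, and put
$$f\big((g,t),(h,t')\big)=f_0(g,h)+3(g_1t'-th_1).$$
The second summand contributes $-3g_1\omega(h,k)-3k_1\omega(g,h)$ to $\partial f$, so $\partial f=-2\det(g,h,k)$. Hence $\Gamma\times_f\FF_q$ is a nonassociative Moufang loop of order $q^5$.

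\subsection{Odd orders}

\begin{proof}[Proof of Theorem~\ref{Main}]
If $n$ is divisible by one of the listed numbers, take the direct product of the corresponding loop from Section~\ref{ss:examples} with a cyclic group.

Conversely, suppose that there is a nonassociative Moufang loop of odd order $n$. Among the nonassociative quotients of its subloops, choose one of least order and call it $Q$. Then $Q$ is critical. By Theorem~\ref{cited}, $|Q|$ divides $n$ and $N(Q)\neq1$, so Theorem~\ref{critical} applies.

In its first case, $|Q|$ is divisible by $q^5$ or is equal to $3^4$. In its second case, $|Q|$ is divisible by $p|E|^3$, where $p$ divides $|E|-1$. If $E=\FF_q$, then $pq^3$ divides $n$ and $q\equiv1\pmod p$. If $E\neq\FF_q$, then $q^6$ divides $n$.
\end{proof}

For example, if $5\leq p<q$ are primes and $q\not\equiv1\pmod p$, then every Moufang loop of order $p^4q^4$ is a group.

\subsection{All orders}

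In even order a critical loop can have trivial nucleus, as Chein's loop of order $12$ does. Theorem~\ref{critical} does not cover such loops, and here we rely on the theorem of Chein and Rajah \cite{CR} stated in the introduction. By Dickson \cite{Di}, every group of order $m$ is abelian if and only if $m$ is cube-free and no prime divisor of $m$ divides $q^k-1$ for a prime power $q^k>1$ dividing $m$. Combining these results with Theorem~\ref{Main} gives the complete answer.

\begin{cor}
A nonassociative Moufang loop of order $n$ exists if and only if $n$ is divisible by one of the following numbers, where $p$ and $q$ denote primes:
\begin{enumerate}
\item $2q^3$;
\item $2pq^k$, with $k\in\{1,2\}$ and $q^k\equiv1\pmod p$;
\item $3^4$ or $q^5$;
\item $pq^3$, with $q\equiv1\pmod p$.
\end{enumerate}
\end{cor}

\begin{proof}
For odd $n$ this is Theorem~\ref{Main}. For $n=2m$, the two quoted results show that a nonassociative loop exists exactly when (1) or (2) holds. If an even $n$ satisfies (3) or (4), then it satisfies (1).
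\end{proof}

\end{document}
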